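\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\OK}{\mc{O}_K}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Avg}{Avg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
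\newtheorem{example}[theorem]{Example}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
 {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the shapes of $S_n$ number fields of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ht(K)$ be the least height of an integer polynomial defining the number field $K$. For every $n\geq 5$, and every $\theta$ in an explicit open interval with left endpoint $\frac{1}{2n-2}$, we show that the degree $n$ $S_n$-fields with $\Ht(K)\leq|\Delta(K)|^\theta$, ordered by discriminant, have shapes that are equidistributed in the whole space of shapes. The same holds for the family of all degree $n$ $S_n$-fields, ordered by $\max\{|\Delta(K)|,\Ht(K)^{1/\theta}\}$. We count the fields asymptotically and allow local conditions. This gives, in every degree, a version of the equidistribution that Bhargava and Piper H proved for $n\leq5$ and conjectured in general. The endpoint is sharp: for $\theta\leq\frac1{2n-2}$ the shapes concentrate on sets of measure zero.
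\end{abstract}

\maketitle

\section{Introduction}

The ring of integers of a degree $n$ number field is a lattice in Euclidean space. Projecting it away from the vector $1$ leaves a lattice of rank $n-1$, whose similarity class is called the shape of the field. The details are recalled in Section \ref{sec:shape}. We begin with the problem that this paper addresses and with what is known about it.

\subsection{Motivation}

Terr \cite{terr} proved that the shapes of cubic fields, ordered by discriminant, are equidistributed. Manjul Bhargava and Piper H \cite{BH} proved the same for quartic and quintic $S_n$-fields, and conjectured it for all $n$. Their proof rests on the parametrizations of rings of rank at most five by prehomogeneous vector spaces, which have no known counterpart in higher rank.

Results in large degree have therefore come from fields with small Galois group. Holmes \cite{holmes}, extending work of Rob Harron \cite{harron}, treated the pure fields of every prime degree $p$. There the shapes are governed by only $\frac{p-1}{2}$ parameters, whereas the space of shapes has dimension $\frac{p(p-1)}2-1$. As the introduction of \cite{holmes} explains, the generic case has remained out of reach beyond degree five. This leaves open even the following question.

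\begin{center}
\textit{Is there, in each degree, a natural way of counting number fields\\ for which the shapes are equidistributed in the whole space?}
\end{center}

We show that there is. It suffices to bound the size of a defining polynomial along with the discriminant.

\subsection{Our results}

Fix $n\geq5$. An \textbf{$S_n$-field} is a number field of degree $n$ whose Galois closure has group $S_n$, and fields are counted up to isomorphism. Let $\mc S_{n-1}$ be the space of shapes and $\mu$ its Haar probability measure. Let $\Ht(K)$ be the least height of a polynomial in $\ZZ[x]$ that defines $K$, where the height of a polynomial is the largest absolute value of a coefficient. For $\theta>0$ put
\[ h_\theta(K)=\max\{|\Delta(K)|,\ \Ht(K)^{1/\theta}\}. \]
Every $S_n$-field satisfies
\[ |\Delta(K)|^{1/(2n-2)}\ll\Ht(K)\ll|\Delta(K)|^{n/(2n-2)}. \]
The first bound holds because the discriminant of a polynomial has degree $2n-2$ in the coefficients, and the second follows from Minkowski's theorem. So, apart from finitely many fields, $h_\theta$ orders fields by $\Ht$ when $\theta<\frac1{2n-2}$ and by discriminant when $\theta\geq1$.

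We allow local conditions. For each place $v$ of $\QQ$ fix a nonempty set $\Sigma_v$ of \'etale $\QQ_v$-algebras of degree $n$. We assume that, for all large $p$, the set $\Sigma_p$ contains every algebra whose discriminant is not divisible by $p^2$. Let $\mc F_\Sigma$ be the set of $S_n$-fields with $K\otimes\QQ_v\in\Sigma_v$ for all $v$. Examples are all $S_n$-fields, those of a given signature, and those with squarefree discriminant. Throughout, $\mc U\subseteq\mc S_{n-1}$ is a Borel set whose boundary has measure zero, and
\[ \eta_n=\frac1{5n}\quad(n\text{ odd}),\qquad \eta_n=\frac1{88n^6}\quad(n\text{ even}). \]

\begin{customthm}{A}[Equidistribution in every degree]\label{thmA}
There is a constant $c_\Sigma>0$ such that the following hold whenever $\frac1{2n-2}<\theta<\frac1{2n-2-2\eta_n}$.
\begin{enumerate}
\item[(i)] The shapes of all fields in $\mc F_\Sigma$, ordered by $h_\theta$, are equidistributed:
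\[ \lim_{X\to\infty}\frac{\#\{K\in\mc F_\Sigma: h_\theta(K)\leq X,\ \sh(K)\in\mc U\}}{X^{1/2+2\theta}}=c_\Sigma\,\mu(\mc U). \]
\item[(ii)] The shapes of the fields with $\Ht(K)\leq|\Delta(K)|^\theta$, ordered by discriminant, are equidistributed:
\[ \lim_{X\to\infty}\frac{\#\{K\in\mc F_\Sigma: \Ht(K)^{1/\theta}\leq|\Delta(K)|\leq X,\ \sh(K)\in\mc U\}}{X^{1/2+2\theta}}=\frac{c_\Sigma}{1+4\theta}\,\mu(\mc U). \]
\end{enumerate}
\end{customthm}

To our knowledge this is the first theorem, in any degree above five, in which shapes of rings of integers equidistribute in all of $\mc S_{n-1}$. It should be compared with the result in low degree.

\begin{customthm}{a}[\cite{terr,BH}]
In degrees $3$, $4$ and $5$, the shapes of the fields with symmetric Galois group and given signature, ordered by discriminant, are equidistributed with respect to Haar measure.
\end{customthm}

\begin{remark}
Theorem \ref{thmA} does not prove the conjecture of \cite{BH}, which concerns the ordering by $h_\theta$ with $\theta\geq1$. Our interval is short, and the fields in (ii) are expected to have density zero among all $S_n$-fields ordered by discriminant.
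\end{remark}

Theorem \ref{thmA} comes from a count in which the two bounds vary independently. Put
\[ \mc F_\Sigma(X,H)=\{K\in\mc F_\Sigma:|\Delta(K)|\leq X,\ \Ht(K)\leq H\},\qquad M=\frac{H^{n-1}}{X^{1/2}}. \]
The parameter $M$ is the typical index in $\OK$ of the order defined by a polynomial of height $H$.

\begin{customthm}{B}[Two parameter count]\label{thmB}
Fix $0<\delta<\eta_n$. If $M\to\infty$ with $M\leq H^\delta$, then
\[ \#\{K\in\mc F_\Sigma(X,H):\sh(K)\in\mc U\}=\bigl(c_\Sigma\,\mu(\mc U)+o(1)\bigr)H^2X^{1/2}. \]
The constant $c_\Sigma$ is the adelic integral \eqref{eq:constant}.
\end{customthm}

Here $M$ may grow arbitrarily slowly. Our last result shows that it does have to grow.

\begin{customthm}{C}[Sharpness]\label{thmC}
Let $M_0,\epsilon>0$. There is a compact set $\mc C\subset\mc S_{n-1}$ with $\mu(\mc C)=0$ such that, if $H$ is large and $M\leq M_0$, a proportion at least $1-\epsilon$ of the fields in $\mc F_\Sigma(X,H)$ have shape in $\mc C$. The value $X=\infty$ is allowed.
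\end{customthm}

In particular, equidistribution fails for the ordering by $\Ht$, and for the ordering by $h_\theta$ whenever $\theta\leq\frac1{2n-2}$.

\subsection{Distribution of shapes}

\begin{remark}
Earlier work on shapes falls into two groups.
\begin{itemize}
\item For generic fields of degree at most five, the theorem of \cite{BH} has been refined in several ways. Hough \cite{hough} gave a rate in the cubic case, Yifrach \cite{yifrach} replaced shapes by grids, and Vemulapalli \cite{vem} studied the successive minima of orders.
\item For non-generic fields, besides \cite{harron,holmes}, there are studies of Galois quartic fields \cite{HH}, of pure fields of composite degree \cite{JKRR,ND} and of tame abelian fields \cite{ray}. In these families the structure of the field confines the shape to a small part of the space.
\end{itemize}
\end{remark}

Our source of equidistribution is different from that in \cite{BH}. A binary form of degree $n$ has too few real parameters to fill $\mc S_{n-1}$, and this is the reason for Theorem \ref{thmC}. Suppose, however, that the order of the form has a large squarefree index $m$ in $\OK$. Then the dual of $\OK/\ZZ$ is typically the lattice of binary forms of degree $n-2$ that vanish at a certain point of $\PP^1(\ZZ/m\ZZ)$. As the point varies, these lattices lie on one periodic orbit of $\SL_2(\RR)$ in the space of lattices of rank $n-1$. Varying the real form spreads them along that orbit. Finally, the orbits equidistribute as $m\to\infty$, by the theorem of Mozes and Shah \cite{MS}, which builds on Ratner's measure classification. This last step follows the pattern of the ergodic proof of the equidistribution of Hecke points \cite{EO}.

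\subsection{Small generators and number field asymptotics}

\begin{remark}
The counting part of our argument draws on the following papers.
\begin{itemize}
\item Bhargava, Shankar and Wang \cite{BSW} bounded the number of binary forms whose discriminant is divisible by the square of a large prime. Their estimate is an essential input, and $\eta_n$ is the power that it saves.
\item Patil \cite{patil} used overrings of the orders of binary forms to improve the lower bound for the number of $S_n$-fields. The rings in Section \ref{sec:nodes} are of this kind.
\item The authors of \cite{AGL} counted fields by $\Ht$ alone. They showed that, for almost every form, any form within the same height bound that defines the same field is rationally equivalent to it. Our forms have density zero, so we need a pointwise version, which is Proposition \ref{prop:unique}.
\item Shankar and Tsimerman \cite{ST} derived the expected count of $S_n$-fields from a heuristic for monic polynomials of large index. Our volume computation adapts theirs to binary forms. They remark that their heuristic does not appear to determine the distribution of shapes.
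\end{itemize}
\end{remark}

Implied constants may always depend on $n$, $\Sigma$, $\delta$ and $\epsilon$.

\tableofcontents

\section{The shape of a number field}\label{sec:shape}

\subsection{The shape of a lattice}

Put $d=n-1$. Let $\Lambda$ be a lattice in a real vector space of dimension $d$, and let $q$ be a positive definite quadratic form on that space. We write $[\Lambda,q]$ for the similarity class of the pair. It is a point of
\[ \mc S_d=\GL_d(\ZZ)\backslash\GL_d(\RR)/\GO_d(\RR), \]
a space of dimension $\frac{n(n-1)}2-1$. The lattices in the vector space, taken up to scaling, form a copy of $\SL_d(\ZZ)\backslash\SL_d(\RR)$. For each fixed $q$, the map $\Lambda\mapsto[\Lambda,q]$ carries the invariant probability measure to $\mu$. Passing to the dual lattice is a homeomorphism of $\mc S_d$ that preserves $\mu$.

\subsection{The lattice $\OK^\perp$ and its dual}

Give $K\otimes\RR$ the Minkowski form $\sum_{\sigma:K\to\CC}|\sigma(\cdot)|^2$, and let $K^0\subset K$ be the subspace of trace zero. The shape $\sh(K)$ is the class of the orthogonal projection $\OK^\perp$ of $\OK$ to $K^0\otimes\RR$.

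It is more convenient to work with
\[ L_K=\{\beta\in K^0:\tr(\beta\OK)\subseteq\ZZ\}. \]
The Minkowski inner product is $\tr(\beta\overline{\beta'})$, and complex conjugation is an isometry of $K^0\otimes\RR$. So $L_K$ is isometric to the dual of $\OK^\perp$. We write $\sh^*(K)$ for its class. It suffices to prove our theorems with $\sh^*$ in place of $\sh$.

\section{Shapes of fields defined by binary forms}

In this section we express $\sh^*(K)$ in terms of a defining form. Let $V$ and $W$ be the spaces of binary forms of degrees $n$ and $n-2$. The space $W$ has the basis $e_k=x^{n-1-k}y^{k-1}$, $1\leq k\leq d$. The group $\GL_2$ acts on forms on the right by $(f\cdot h)(v)=f(hv)$. We write $\Delta(f)$ for the discriminant of
\[ f=a_0x^n+a_1x^{n-1}y+\dots+a_ny^n, \]
and we put $\|f\|=\max|a_i|$ and $\|f\|_p=\max|a_i|_p$.

\subsection{The ring of a binary form}

Let $D$ be $\ZZ$ or $\ZZ_p$, and let $f\in V(D)$ have $\Delta(f)\neq0$. Let $K_f$ be the \'etale algebra of functions on the zeros of $f$ in $\PP^1$, and let $\mc O_f$ be its maximal order. If $a_0\neq0$, then $K_f$ is generated by a root $\alpha$ of $f(x,1)$, and the elements
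\[ 1,\qquad \zeta_k=a_0\alpha^k+a_1\alpha^{k-1}+\dots+a_{k-1}\alpha\quad(1\leq k\leq d) \]
are a basis of an order $R_f$ of discriminant $\Delta(f)$. Its multiplication table is given by integer polynomials in the $a_i$, and the construction extends to $a_0=0$; see \cite{BM,wood}. We call $\iota(f)=[\mc O_f:R_f]$ the \textbf{index} of $f$, and we write $\iota_p(f)$ for its $p$-part. Over $\ZZ$ we have $\Delta(f)=\iota(f)^2\Delta(K_f)$.

\subsection{The shape of $K_f$}

For $g\in W$, let $\phi_f(g)\in K_f$ be the function whose value at each zero of $f$ is the residue there of the differential
\[ \frac{g}{f}\,(y\,dx-x\,dy). \]
If $a_0\neq0$, then $\phi_f(g)=g(\alpha,1)/f_x(\alpha,1)$. The residues add up to zero, and $\PP^1$ has no holomorphic differentials. Hence $\phi_f$ is an isomorphism from $W(D\otimes\QQ)$ to $K_f^0$. Define
\[ \Lambda_f=\{g\in W(D\otimes\QQ):\tr(\phi_f(g)\mc O_f)\subseteq D\}. \]
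For $u\in V(\RR)$ with $\Delta(u)\neq0$, let $q_u(g)$ be the sum of the squared absolute values of the $n$ residues of $g(y\,dx-x\,dy)/u$. This is a positive definite form on $W(\RR)$ which depends smoothly on $u$. Since $y\,dx-x\,dy$ is $\SL_2$-invariant,
\begin{equation}\label{eq:cov}
q_{tu}=t^{-2}q_u,\qquad q_{u\cdot h}(g\cdot h)=q_u(g),\qquad\Lambda_{f\cdot\gamma}=\Lambda_f\cdot\gamma
\end{equation}
for $t\in\RR^\times$, $h\in\SL_2(\RR)$ and $\gamma\in\SL_2(D)$.

\begin{proposition}\label{prop:shape}
We have $\tr(\zeta_k\phi_f(e_j))=1$ if $j=k$, and $0$ otherwise. Consequently $\Lambda_f$ is a sublattice of $W(D)$ of index $\iota(f)$. If $f\in V(\ZZ)$ is irreducible, then $\sh^*(K_f)=[\Lambda_f,q_f]$.
\end{proposition}

\begin{proof}
By continuity we may assume $a_0\neq0$. Then
\[ \frac{f(x,1)}{x-\alpha}=a_0x^{n-1}+\sum_{k=1}^{d}(\zeta_k+a_k)x^{n-1-k}. \]
By Euler's lemma, the coefficients on the right are the trace dual basis of the basis $\alpha^{n-1-j}/f_x(\alpha,1)$, $0\leq j\leq d$. As $\tr\phi_f(e_j)=0$, the first claim follows. Thus $W(D)$ is dual to $R_f/D$, while $\Lambda_f$ is dual to $\mc O_f/D$, which gives the index. The last claim holds because $\phi_f$ carries $\Lambda_f$ to $L_{K_f}$ and $q_f$ to the Minkowski form.
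\end{proof}

The index and the lattice are determined by congruence conditions.

\begin{lemma}\label{lem:congruence}
Let $f,\tilde f\in V(\ZZ_p)$ have nonzero discriminants and be congruent modulo $p^{2k}$. Then $\iota_p(f)\geq p^k$ if and only if $\iota_p(\tilde f)\geq p^k$. If $\iota_p(f)<p^k$, then $\Lambda_f=\Lambda_{\tilde f}$.
\end{lemma}

\begin{proof}
Use the bases above to identify $R_f$ and $R_{\tilde f}$ with one module $R$. Whether a lattice between $R$ and $p^{-k}R$ is an order depends only on the multiplication table modulo $p^{2k}$. In a maximal chain of orders $R_f=R_0\subsetneq R_1\subsetneq\cdots$ we have $pR_{i+1}\subseteq R_i$, because $R_i+pR_{i+1}$ is an order smaller than $R_{i+1}$. So $\iota_p(f)\geq p^k$ exactly when some order between $R$ and $p^{-k}R$ contains $R$ with index at least $p^k$. If there is no such order, then both maximal orders equal the largest order in this range.
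\end{proof}

\subsection{Nodal primes}\label{sec:nodes}

Let $V_p$ be the set of primitive forms in $V(\ZZ_p)$ with nonzero discriminant. We single out the most common way for $p$ to divide the index.

\begin{definition}
A form $f\in V_p$ is \textbf{nodal}, with \textbf{node} $r\in\PP^1(\FF_p)$, if $v_p(\Delta(f))=2$ and $p^2\mid f(v)$ for every $v\in\ZZ_p^2$ whose reduction lies on the line $r$. A form is \textbf{good} if it is nodal or if $p^2\nmid\Delta(f)$.
\end{definition}

Both conditions depend only on $f$ modulo $p^3$. We give $V(\ZZ_p)$ measure $1$.

\begin{lemma}\label{lem:node}
If $f$ is nodal with node $r$, then $\iota_p(f)=p$, the algebra $K_f$ is unramified, and
\[ \Lambda_f=\{g\in W(\ZZ_p):g(r)\equiv0\pmod p\}. \]
In particular the node is unique. The nodal forms have measure $\lambda(p)=p^{-2}+O(p^{-3})$, divided equally among the $p+1$ nodes.
\end{lemma}

\begin{proof}
The group $\SL_2(\ZZ)$ is transitive on $\PP^1(\FF_p)$, so by \eqref{eq:cov} we may take $r=(0:1)$. The divisibility condition then says that $p\mid a_{n-1}$ and $p^2\mid a_n$. The element $b=\zeta_{n-1}+a_{n-1}$ equals $-a_n/\alpha$ when $a_0a_n\neq0$, and hence it always satisfies
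\[ b^n+\sum_{j=1}^n(-1)^ja_{n-j}a_n^{j-1}b^{n-j}=0. \]
The $j$th coefficient is divisible by $p^j$. So $b/p$ is integral, and so is $\zeta_{n-1}/p$. Since $v_p(\Delta(f))=2$, it follows that $\mc O_f=R_f+\ZZ_p\,\zeta_{n-1}/p$ and that its discriminant is a unit. Proposition \ref{prop:shape} gives $\tr(\zeta_{n-1}\phi_f(g))=g(0,1)$, which proves the formula for $\Lambda_f$.

The conditions $p\mid a_{n-1}$ and $p^2\mid a_n$ define a set of measure $p^{-3}$. Outside a proportion $O(1/p)$ of it, $a_{n-2}$ is a unit, the form $a_0x^{n-2}+\dots+a_{n-2}y^{n-2}$ is squarefree modulo $p$, and $v_p(a_{n-1}^2-4a_{n-2}a_n)=2$. In that case Hensel's lemma splits off a quadratic factor congruent to $x^2$. Its discriminant is congruent modulo $p^3$ to a unit times $a_{n-1}^2-4a_{n-2}a_n$, so $v_p(\Delta(f))=2$.
\end{proof}

Let $\Lambda\subseteq W(\ZZ)$ have finite index, let $m$ be squarefree and prime to that index, and let $r\in\PP^1(\ZZ/m\ZZ)$. We put
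\[ \Lambda(m,r)=\{g\in\Lambda:g(r)\equiv0\pmod m\}. \]
This has index $m$ in $\Lambda$.

\begin{example}
Let $n=6$ and let $f\in V(\ZZ)$ be good at every prime. Let $m$ be the product of its nodal primes, and suppose that the nodes are the reductions of $(t:1)$. After setting $y=1$, the lattice $\Lambda_f$ has the basis $m,\ x-t,\ x^2-t^2,\ x^3-t^3,\ x^4-t^4$. Dually,
\[ \mc O_f=\Bigl\langle1,\zeta_1,\zeta_2,\zeta_3,\zeta_4,\ \frac{\zeta_5+t\zeta_4+t^2\zeta_3+t^3\zeta_2+t^4\zeta_1}{m}\Bigr\rangle. \]
\end{example}

\section{Parametrizations}

To pass from forms to fields we need to know how many forms of height at most $H$ define a given field. We first show that they are all rationally equivalent, and then we count them.

\subsection{Fields}

\begin{proposition}\label{prop:unique}
Let $H$ be large in terms of $n$, and let $K$ be a field of degree $n$ with $|\Delta(K)|\geq H^{2n-8/3}$. Let $\alpha,\beta\in K$ be roots of primitive irreducible forms $f,\tilde f\in V(\ZZ)$ with $\|f\|,\|\tilde f\|\leq H$. Then $\alpha$ and $\beta$ lie in the same $\PGL_2(\QQ)$-orbit.
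\end{proposition}

\begin{proof}
Every conjugate of $\zeta_k$ is $O(H)$. This is clear at the embeddings where $|\alpha|\leq1$. At the others it follows from $\zeta_k=-(a_k+a_{k+1}\alpha^{-1}+\dots+a_n\alpha^{k-n})$. The same holds for the basis $\tilde\zeta_k$ attached to $\tilde f$.

Take $1$ and any $d$ of these elements. Their determinant with respect to an integral basis of $K$ is an integer of size $O(H^{n-1}|\Delta(K)|^{-1/2})=O(H^{1/3})$. By Cramer's rule,
\[ \iota(f)\,\tilde\zeta_j\equiv\sum_{k=1}^dT_{jk}\zeta_k\pmod\QQ \]
for a nonsingular integer matrix $T$ with entries $O(H^{1/3})$. Passing to the dual bases of Proposition \ref{prop:shape} gives $\iota(f)\phi_f(e_k)=\sum_jT_{jk}\phi_{\tilde f}(e_j)$. So there are $\kappa\in K^\times$ and nonzero polynomials $A_0,\dots,A_{n-2}\in\ZZ[x]$, of degree at most $n-2$ and height $O(H^{1/3})$, such that
\[ \alpha^i=\kappa A_i(\beta)\qquad(0\leq i\leq n-2). \]

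Each polynomial $A_{i-1}A_{i+1}-A_i^2$ vanishes at $\beta$ and has height $O(H^{2/3})$. Suppose that one of them is nonzero. Then $\tilde f(x,1)$ divides it in $\ZZ[x]$, so $\|\tilde f\|\ll H^{2/3}$ by the multiplicativity of Mahler measure. This gives $|\Delta(K)|\leq|\Delta(\tilde f)|\ll H^{(4n-4)/3}$, contrary to the hypothesis.

Hence $(A_1/A_0)^{n-2}=A_{n-2}/A_0$. The right side is a rational function of degree at most $n-2$, so $A_1/A_0$ has degree at most $1$. It takes $\beta$ to the irrational number $\alpha$, so its degree is exactly $1$.
\end{proof}

\subsection{Multiplicities}

Put
\[ V_\infty=\{u\in V(\RR):\|u\|\leq1,\ \Delta(u)\neq0\},\qquad\Omega=V_\infty\times\prod_pV_p. \]
A primitive $f\in V(\ZZ)$ with $\|f\|\leq H$ and $\Delta(f)\neq0$ gives the point $\omega(f)=(f/H,(f)_p)$ of $\Omega$. For $\omega=(u,(f_p))\in\Omega$ define
\[ s(\omega)=2\cdot\#\Bigl\{\gamma\in\PGL_2(\QQ):\|u\cdot\gamma\|\prod_p\|f_p\cdot\gamma\|_p\leq1\Bigr\}. \]
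This is well defined by the product formula, and $s(\omega)\geq2$.

\begin{definition}
For an integer $P\geq2$, let $\Omega_P$ be the set of $(u,(f_p))\in\Omega$ such that
\[ |\Delta(u)|\geq1/P,\qquad v_p(\Delta(f_p))\leq P\ \text{ for }p\leq P,\qquad f_p\text{ is good for }p>P. \]
\end{definition}

These sets increase with $P$. The next lemma is the reason for our hypothesis $n\geq5$.

\begin{lemma}\label{lem:finite}
As $\omega$ ranges over $\Omega_P$, only finitely many $\gamma$ contribute to $s(\omega)$.
\end{lemma}

\begin{proof}
Represent $\gamma$ by a primitive integer matrix. We use the fact that the discriminant lies in the ideal $(a_0,a_1^2)$ of $\ZZ[a_0,\dots,a_n]$.

At a prime $p$, write $\gamma=k\diag(1,p^e)k'$ with $k,k'\in\GL_2(\ZZ_p)$. If $e=0$ then $\|f_p\cdot\gamma\|_p=1$. In general, with $a_0,a_1$ the first two coefficients of $f_p\cdot k$,
\[ \|f_p\cdot\gamma\|_p\geq\max\{|a_0|_p,\ p^{-e}|a_1|_p\}\geq\min\{|\Delta(f_p)|_p,\ p^{-e}|\Delta(f_p)|_p^{1/2}\}. \]
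This is at least $p^{-P-e}$ for $p\leq P$, and at least $p^{-2e}$ for $p>P$ and $e\geq1$. Therefore $\prod_p\|f_p\cdot\gamma\|_p\gg_P|\det\gamma|^{-2}$.

At infinity, write $\gamma=k\diag(t_1,t_2)k'$ with $k,k'$ orthogonal and $t_1\geq t_2>0$. One of the first two coefficients of $u\cdot k$ has absolute value $\gg_P1$, so $\|u\cdot\gamma\|\gg_Pt_1^{n-1}t_2$. The full product is thus $\gg_Pt_1^{n-3}/t_2\geq t_1^{n-4}$. If it is at most $1$, then $t_1$ is bounded.
\end{proof}

\begin{corollary}\label{cor:mult}
Let $H$ be large in terms of $P$. Let $f\in V(\ZZ)$ be primitive, with $\omega(f)\in\Omega_P$ and $\iota(f)\leq H^{1/8}$, and suppose that $K_f$ is an $S_n$-field. Then exactly $s(\omega(f))$ primitive forms of height at most $H$ define $K_f$.
\end{corollary}

\begin{proof}
We have $|\Delta(K_f)|\geq H^{2n-9/4}/P$, so Proposition \ref{prop:unique} applies. As $K_f$ has no nontrivial automorphisms, its primitive defining forms correspond, up to sign, to its generators. The group $\PGL_2(\QQ)$ acts freely on the generators. Finally, the primitive form with root $\gamma^{-1}\alpha$ has height $\|f\cdot\gamma\|\prod_p\|f\cdot\gamma\|_p$.
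\end{proof}

\section{Measure theoretic background}

In this section we show that the lattices $\Lambda(m,r)$ equidistribute once we average over $r$ and over the real form. Let $\mc L\cong\SL_d(\ZZ)\backslash\SL_d(\RR)$ be the space of lattices in $W(\RR)$ up to scaling.

\subsection{Periodic orbits}

We use three known results. In the first two, $U$ is a unipotent one-parameter subgroup.

\begin{itemize}
\item[(N)] (Dani \cite{dani}.) For every $\epsilon>0$ there is a compact subset of $\mc L$ with the following property. If no proper nonzero subspace spanned by vectors of a lattice is $U$-invariant, then the $U$-orbit of that lattice spends asymptotically at least a proportion $1-\epsilon$ of its time in the compact set.
\item[(L)] (Mozes and Shah \cite[Theorem 1.1]{MS}.) Let $G$ be a connected Lie group and $\Gamma'$ a lattice in $G$. Suppose that $U$-invariant ergodic probability measures $\sigma_i$ on $\Gamma'\backslash G$ converge to a probability measure $\sigma$. Then $\supp\sigma$ is a single closed orbit of the stabilizer of $\sigma$ in $G$. Moreover, there are $t_i\to1$ in $G$ with $\supp\sigma_i\subseteq(\supp\sigma)t_i$ for all large $i$.
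\item[(S)] (Dynkin; see \cite[Theorem 11.6]{katz}.) A semisimple subalgebra of $\mathfrak{sl}_d(\CC)$ containing a nilpotent element with a single Jordan block is $\mathfrak{sl}_d$, $\mathfrak{sp}_d$, $\mathfrak{so}_d$, an irreducible $\mathfrak{sl}_2$, or $\mathfrak g_2$ with $d=7$. In every case but the first, it preserves a nonzero bilinear form.
\end{itemize}

\begin{proposition}\label{prop:orbit}
Fix $\Lambda\subseteq W(\ZZ)$ of finite index $N$, a function $\psi\in C_c(\SL_2(\RR))$ and a bounded continuous function $F$ on $\mc L$. As $m\to\infty$ through squarefree integers prime to $N$,
\[ \Avg_{r\in\PP^1(\ZZ/m\ZZ)}\int_{\SL_2(\RR)}\psi(h)F(\Lambda(m,r)\cdot h)\,dh\longrightarrow\int_{\SL_2(\RR)}\psi(h)\,dh\int_{\mc L}F. \]
\end{proposition}

\begin{proof}
The principal congruence subgroup $\Gamma=\Gamma(N)$ preserves $\Lambda$ and is transitive on $\PP^1(\ZZ/m\ZZ)$. So the lattices $\Lambda(m,r)$ form the $\Gamma$-orbit of $\Lambda_m=\Lambda(m,(0:1))$. Let $G=\SL_2(\RR)\times\SL(W(\RR))$ act on
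\[ \mc Y=(\Gamma\backslash\SL_2(\RR))\times\mc L, \]
and embed $\SL_2(\RR)$ diagonally in $G$. The diagonal orbit of $(\Gamma,\Lambda_m)$ is closed and carries an invariant probability measure $\sigma_m$. By Moore's theorem, $\sigma_m$ is ergodic for the upper triangular unipotent subgroup $U$.

By unfolding, the left side of the proposition is $\Vol(\Gamma\backslash\SL_2(\RR))$ times the $\sigma_m$-integral of the function $(\Gamma h,\Lambda')\mapsto\sum_{\gamma\in\Gamma}\psi(\gamma h)F(\Lambda')$. It therefore suffices to prove that $\sigma_m$ tends to the $G$-invariant probability measure.

\emph{No mass escapes.} The group $U$ preserves exactly one subspace of $W(\RR)$ of each dimension, and the stabilizer in $\SL_2(\RR)$ of a proper nonzero one is the Borel subgroup. There are only countably many rational subspaces, so (N) applies to $\Lambda_m\cdot h$ for almost every $h$. By the ergodic theorem, the projections of the $\sigma_m$ to $\mc L$ form a tight family. The projection to the first factor does not depend on $m$. So we may pass to a subsequence with $\sigma_m\to\sigma$, a probability measure, and we must show that the stabilizer $L$ of $\sigma$ is $G$.

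\emph{Reduction to an invariant form.} The Lie algebra $\mathfrak l$ of $L$ contains the diagonal $\mathfrak{sl}_2$. Let $\mathfrak s$ be its projection to $\mathfrak{sl}_d$. Suppose first that $\mathfrak s=\mathfrak{sl}_d$. Then $\mathfrak l\cap\mathfrak{sl}_d$ is an ideal of $\mathfrak{sl}_d$, and it is nonzero by dimension. Hence $\mathfrak l=\mathfrak{sl}_2\oplus\mathfrak{sl}_d$ and $L=G$.

Suppose instead that $\mathfrak s\neq\mathfrak{sl}_d$. The representation $W$ of $\SL_2$ is absolutely irreducible and self-dual. So it has a nondegenerate invariant bilinear form $B$, unique up to scaling, which we take to be integral on $W(\ZZ)$. The algebra $\mathfrak s$ consists of traceless matrices and acts absolutely irreducibly, so it is semisimple. By (S) it preserves a nonzero bilinear form, which must be a multiple of $B$.

The second component of any element of $L$ normalizes $\mathfrak s$, and so it multiplies $B$ by a scalar. Let $t_m$ be as in (L). The set $(\supp\sigma)t_m$ is a closed orbit of $t_m^{-1}Lt_m$, and it contains an orbit of the diagonal $\SL_2(\RR)$. So the Lie algebra of $t_m^{-1}Lt_m$ contains the diagonal $\mathfrak{sl}_2$. By the uniqueness of $B$, the second component of $t_m$ also multiplies $B$ by a scalar. It follows from (L) that, for large $m$ in our subsequence, the lattices $\Lambda_m$ all lie in one orbit of the group of similitudes of $B$.

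\emph{The contradiction.} Let $b_m$ be the positive generator of the group generated by $B(\Lambda_m,\Lambda_m)$. The quantity $|\det(B|_{\Lambda_m})|/b_m^d$ is invariant under similitudes, so it is eventually constant. The hyperplane $g(0,1)=0$ has dimension $d-1>d/2$, so $B$ does not vanish on it. Choose $g_1,g_2\in\Lambda$ in this hyperplane with $B(g_1,g_2)\neq0$. These vectors lie in every $\Lambda_m$, so $b_m$ is bounded. But $\det(B|_{\Lambda_m})=m^2\det(B|_\Lambda)$ is unbounded.
\end{proof}

\subsection{Averaging over real forms}

\begin{corollary}\label{cor:average}
Let $\Lambda$ and $m$ be as above, and let $F$ be bounded and continuous on $\mc S_d$. For $\Phi\in L^1(V(\RR))$,
\[ \Avg_r\int_{V(\RR)}\Phi(u)F([\Lambda(m,r),q_u])\,du\longrightarrow\int_{V(\RR)}\Phi(u)\,du\int F\,d\mu. \]
The convergence is uniform for $\Phi$ in a compact subset of $L^1(V(\RR))$.
\end{corollary}

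\begin{proof}
The linear functionals on the left have uniformly bounded norms, so it is enough to treat a dense set of $\Phi$. We take the functions $\Phi(u)=\int\psi(h)\Phi_0(u\cdot h)\,dh$, with $\psi$ and $\Phi_0$ continuous and compactly supported. Lebesgue measure is $\SL_2(\RR)$-invariant, and $[\Lambda',q_{u\cdot h^{-1}}]=[\Lambda'\cdot h,q_u]$ by \eqref{eq:cov}. So the left side equals
\[ \int\Phi_0(u)\Avg_r\int\psi(h)F([\Lambda(m,r)\cdot h,q_u])\,dh\,du. \]
Now apply Proposition \ref{prop:orbit} for each $u$ with $\Delta(u)\neq0$, and use dominated convergence.
\end{proof}

\section{Equidistribution of shapes}

In this section we prove Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}. The forms that we have to count are
\[ \mc B=\{f\in V(\ZZ)\text{ primitive}:\|f\|\leq H,\ 0<|\Delta(f)|\leq X\iota(f)^2\}. \]
In terms of $u=f/H$, the upper bound on the discriminant reads $|\Delta(u)|\leq(\iota(f)/M)^2$. We put
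\[ \mc N=H^2X^{1/2}=H^{n+1}/M,\qquad Z=H^{1/8}. \]
Until Section \ref{sec:bounded}, limits are taken as in Theorem \ref{thmB}. In particular $M/Z\to0$.

\subsection{Volumes}

Restricting the field discriminant has the effect of weighting each form by its index. We therefore define measures on $V_\infty$ and $V_p$ by
\[ d\nu_\infty=|\Delta(u)|^{-1/2}\,du,\qquad d\nu_p=\Bigl(1-\frac1p\Bigr)\iota_p(f)\,df. \]

\begin{lemma}\label{lem:mass}
The measure $\nu_\infty$ is finite. For an \'etale $\QQ_p$-algebra $A$ of degree $n$,
\[ \int_{f\in V_p,\ K_f\cong A}\iota_p(f)\,df=\Bigl(1-\frac1p\Bigr)\frac{|\Delta(A)|_p}{\#\Aut A}\prod_{\mathfrak p}\Bigl(1+\frac1{\Nm\mathfrak p}\Bigr), \]
where $\mathfrak p$ runs over the maximal ideals of the maximal order of $A$.
\end{lemma}

\begin{proof}
The map $(c,\alpha)\mapsto f=c\Nm_{A/\QQ_p}(x-\alpha y)$ covers the forms with $a_0\neq0$ and $K_f\cong A$ exactly $\#\Aut A$ times. Give the maximal order of $A$ measure $1$. As in \cite[\S2.3]{ST}, the Jacobian of the map from $\alpha$ to its characteristic polynomial $\chi$ is a Vandermonde determinant times the determinant of an integral basis. Its absolute value is $|\Delta(\chi)\Delta(A)|_p^{1/2}$. Since $\Delta(f)=c^{2n-2}\Delta(\chi)$, we get
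\begin{equation}\label{eq:jac}
df=|c|_p\,|\Delta(f)\Delta(A)|_p^{1/2}\,dc\,d\alpha=\frac{|c|_p\,|\Delta(A)|_p}{\iota_p(f)}\,dc\,d\alpha.
\end{equation}
By Gauss's lemma, $f$ is primitive exactly when $|c|_p=\prod_{\mathfrak p}\max(1,|\alpha|_{\mathfrak p})^{-1}$, with normalized absolute values. The integral of $|c|_p$ over these $c$ is $(1-1/p)\prod_{\mathfrak p}\max(1,|\alpha|_{\mathfrak p})^{-2}$. The integral of $\max(1,|\alpha|_{\mathfrak p})^{-2}$ over the corresponding local field is $1+1/\Nm\mathfrak p$. This proves the formula.

Over $\RR$, the first equality in \eqref{eq:jac} holds up to a constant. The condition $\|u\|\leq1$ forces $|c|\ll\prod_i\max(1,|\alpha_i|)^{-1}$, where the $\alpha_i$ are the complex roots. So $\nu_\infty(V_\infty)\ll\sum_A\int_A\prod_i\max(1,|\alpha_i|)^{-2}\,d\alpha$, which is finite.
\end{proof}

Let $w_p(k)$ be $p^k$ times the Haar measure of $\{f\in V_p:\iota_p(f)=p^k\}$. We have $w_p(0)>0$, because some form is irreducible modulo $p$. We also recall that
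\begin{equation}\label{eq:psquare}
\Vol\{f\in V(\ZZ_p):p^2\mid\Delta(f)\}=O(p^{-2}),
\end{equation}
as holds for any squarefree polynomial in place of $\Delta$.

\begin{corollary}\label{cor:local}
We have
\[ w_p(0)=1+O(p^{-2}),\qquad w_p(1)=p^{-1}+O(p^{-2}),\qquad\sum_{k\geq2}w_p(k)=O(p^{-2}). \]
Moreover $\nu_p(V_p)=1+O(p^{-2})$, and the forms that are not good have $\nu_p$-measure $O(p^{-2})$.
\end{corollary}

\begin{proof}
All these quantities are finite by Lemma \ref{lem:mass}, so we may assume $p>n$. Then there are $O(1)$ algebras $A$. The unramified ones, weighted by $1/\#\Aut A$, are distributed like the cycle type of a random permutation, which has one fixed point on average. So they contribute $1+O(p^{-2})$ to $\int_{V_p}\iota_p$. The algebras with $v_p(\Delta(A))=1$ are the products of a ramified quadratic field and an unramified algebra. They have total weight $1$ and contribute $p^{-1}+O(p^{-2})$. The others contribute $O(p^{-2})$. Hence $\int_{V_p}\iota_p=1+p^{-1}+O(p^{-2})$.

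Of this integral, the forms with $p^2\nmid\Delta(f)$ account for $1+O(p^{-2})$ by \eqref{eq:psquare}, and the nodal forms account for $p^{-1}+O(p^{-2})$ by Lemma \ref{lem:node}. This leaves $O(p^{-2})$ for all other forms, and the claims follow.
\end{proof}

Thus $\nu=\nu_\infty\times\prod_p\nu_p$ is a finite measure on $\Omega$, and $\nu(\Omega_P)\to\nu(\Omega)$ by the Borel--Cantelli lemma. Let $\Omega^\Sigma\subseteq\Omega$ be the set where the algebra at each place $v$ lies in $\Sigma_v$, and define
\begin{equation}\label{eq:constant}
c_\Sigma=\int_{\Omega^\Sigma}\frac{d\nu(\omega)}{s(\omega)}.
\end{equation}
Each local factor of $\nu(\Omega^\Sigma)$ is positive, and for large $p$ every good form satisfies the condition $\Sigma_p$. So $\nu(\Omega^\Sigma)>0$. By Lemma \ref{lem:finite}, $s$ is finite almost everywhere. Hence $0<c_\Sigma<\infty$.

The next lemma carries out the sum over the index.

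\begin{lemma}\label{lem:mean}
Let $\rho\geq0$ be a constant multiple of a multiplicative function $\rho_0$, where $\rho_0(p)=p^{-2}+O(p^{-3})$ and $\sum_p\sum_{k\geq2}p^k\rho_0(p^k)<\infty$. Put
\[ \kappa(\rho)=\rho(1)\prod_p\Bigl(1-\frac1p\Bigr)\sum_{k\geq0}p^k\rho_0(p^k). \]
Then $Y\sum_{m\geq Y}\rho(m)$ is bounded for $Y>0$ and tends to $\kappa(\rho)$ as $Y\to\infty$. For fixed $b>0$ and a bounded measurable function $\xi$ on $V_\infty$,
\[ M\sum_{m\leq Z/b}\rho(m)\int_{|\Delta(u)|\leq(bm/M)^2}\xi(u)\,du\longrightarrow b\,\kappa(\rho)\int\xi\,d\nu_\infty. \]
\end{lemma}

\begin{proof}
Write $m^2\rho(m)=\sum_{k\mid m}j(k)$. The hypotheses give $\sum|j(k)|/k<\infty$. So $m^2\rho(m)$ has mean value $\sum j(k)/k=\kappa(\rho)$, and the first claim follows by partial summation.

In the second claim, the terms with $m>Z/b$ would add $O(M/Z)=o(1)$, so we may include them. After exchanging the sum and the integral, $m$ runs over $m\geq M|\Delta(u)|^{1/2}/b$. By the first claim the integrand is $O(|\Delta(u)|^{-1/2})$ and tends to $b\kappa(\rho)\xi(u)|\Delta(u)|^{-1/2}$. Dominated convergence applies by Lemma \ref{lem:mass}.
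\end{proof}

\subsection{Point count and sieve}

We count integer points by Davenport's form of the principle of Lipschitz \cite{davenport}. If $\mc R\subseteq[-1,1]^{n+1}$ is semialgebraic of bounded complexity and $Q\leq H$, then
\begin{equation}\label{eq:lip}
\#\{f\equiv f_0\ (\mathrm{mod}\ Q):f/H\in\mc R\}=(H/Q)^{n+1}\bigl(\Vol\mc R+O(Q/H)\bigr).
\end{equation}
By cutting $\mc R$ into small boxes, we may also weight $f$ by $\Phi(f/H)$, where $\Phi$ ranges over a bounded, uniformly equicontinuous family. The bracket then becomes $\int_{\mc R}\Phi+o(1)$, uniformly as $Q/H\to0$.

Large primes are handled by the following estimate. It is \cite[Theorem 5]{BSW}, with the parameter called $M$ there taken to be $H^{1/8}$.

\begin{theorem}[Bhargava, Shankar and Wang]\label{thm:BSW}
The number of $f\in V(\ZZ)$ with $\|f\|\leq H$ and $\Delta(f)\neq0$, such that $p^2\mid\Delta(f)$ for some prime $p>Z$, is $O(H^{n+1-\eta_n+\epsilon})$.
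\end{theorem}

Since $\delta<\eta_n$, this is $o(\mc N)$ for small $\epsilon$.

\begin{lemma}\label{lem:large}
The number of primitive $f\in V(\ZZ)$ with $\|f\|\leq H$, $\Delta(f)\neq0$ and $\iota(f)>Z$ is $O(H^{n+1-\eta_n+\epsilon})$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:BSW}, we may assume that all prime factors of $\iota(f)$ are at most $Z$. Then $\iota(f)$ has a divisor $k$ with $Z<k\leq Z^2$. By Lemma \ref{lem:congruence} and Corollary \ref{cor:local}, the primitive forms with $k\mid\iota(f)$ lie in a set of classes modulo $k^2\leq H$ of density at most $k^{-1}\prod_{p\mid k}(C/p)$, where $C$ depends only on $n$. The sum of these densities over $k>Z$ is at most
\[ Z^{\epsilon-1}\prod_p\Bigl(1+\frac{C}{p(p^\epsilon-1)}\Bigr)\ll Z^{\epsilon-1}. \]
Now use \eqref{eq:lip} and $\eta_n<1/8$.
\end{proof}

We first bound $\#\mc B$ from above, with the correct constant.

\begin{proposition}\label{prop:upper}
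We have $\limsup\#\mc B/\mc N\leq\nu(\Omega)$.
\end{proposition}

\begin{proof}
Fix $z\geq2$. A primitive form of index $m\leq Z$ lies in $V_p$ and has $\iota_p=p^{v_p(m)}$ at every prime $p$. We keep these conditions only at the primes with $p\leq z$ or $p\mid m$. By Lemma \ref{lem:congruence}, they are then congruence conditions modulo $m^4\prod_{p\leq z}p^2\ll_zH^{1/2}$, of density
\[ \rho_z(m)=\frac1m\prod_{p\leq z\text{ or }p\mid m}w_p(v_p(m)). \]
So, for $\mc R\subseteq V_\infty$ as in \eqref{eq:lip},
\begin{equation}\label{eq:index}
\#\{f\text{ primitive}:\iota(f)=m,\ f/H\in\mc R\}\leq\rho_z(m)H^{n+1}\bigl(\Vol\mc R+O_z(H^{-1/2})\bigr).
\end{equation}
By Corollary \ref{cor:local}, Lemma \ref{lem:mean} applies to $\rho_z$, and $\kappa(\rho_z)=\prod_p\nu_p(V_p)+O(1/z)$. Take $\mc R=\{u\in V_\infty:|\Delta(u)|\leq(m/M)^2\}$ and sum over $m\leq Z$. The errors add up to $O_z(H^{n+1/2})=o(\mc N)$, and the forms of larger index are covered by Lemma \ref{lem:large}. Hence $\limsup\#\mc B/\mc N\leq\nu(\Omega)+O(1/z)$. Now let $z\to\infty$.
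\end{proof}

Next we count, together with their shapes, the forms in
\[ \mc B_P=\{f\in\mc B:\omega(f)\in\Omega_P,\ \iota(f)\leq Z\}. \]
Call a function $\xi$ on $\Omega_P$ \textbf{elementary} if it depends only on $u$ and on finitely many of the $f_p$, each modulo a fixed power of $p$, and if, for each choice of these residues, it takes finitely many values and has semialgebraic level sets in $u$.

\begin{proposition}\label{prop:main}
Fix $P$ and an elementary function $\xi$. Let $F$ be a continuous function on $\mc S_d$ that is constant or compactly supported. Then
\[ \frac1{\mc N}\sum_{f\in\mc B_P}\xi(\omega(f))F([\Lambda_f,q_f])\longrightarrow\int_{\Omega_P}\xi\,d\nu\int F\,d\mu. \]
\end{proposition}

\begin{proof}
Fix $z\geq P$ so large that $\xi$ involves only primes $p\leq z$. At these primes, the conditions defining $\Omega_P$ cut out a compact open set. By Lemma \ref{lem:congruence} we can write it as a union of classes $a$ modulo an integer $Q$ composed of primes $p\leq z$, in such a way that $a$ determines the function $\xi(\cdot,a)$ and the lattices $\Lambda_{f_p}$ for $p\leq z$. Let $\Lambda_a\subseteq W(\ZZ)$ be the lattice with these completions at $p\leq z$ and with completion $W(\ZZ_p)$ elsewhere. Let $\iota_a$ be its index.

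Let $m\leq Z/\iota_a$ run over squarefree integers whose prime factors all exceed $z$, and put
\[ \mc R_{a,m}=\{u\in V_\infty:1/P\leq|\Delta(u)|\leq(\iota_am/M)^2\}. \]
Consider the tuples $(a,m,r,f)$, with $r\in\PP^1(\ZZ/m\ZZ)$ and $f\in V(\ZZ)$, such that
\[ f\equiv a\pmod Q,\qquad f/H\in\mc R_{a,m},\qquad f\text{ is nodal with node }r\text{ at each }p\mid m. \]
Call a tuple \emph{exact} if there is no prime $p>z$ with $p\nmid m$ and $p^2\mid\Delta(f)$. By Lemma \ref{lem:node}, the exact tuples correspond bijectively to the forms $f\in\mc B_P$, and for them $\iota(f)=\iota_am$ and $\Lambda_f=\Lambda_a(m,r)$.

\emph{The sum over all tuples.} Let $S$ be the sum of $\xi(f/H,a)F([\Lambda_a(m,r),q_{f/H}])$ over all tuples. For given $(a,m,r)$, the form $f$ is subject to congruences modulo $Qm^3=o(H)$. Their density is $Q^{-n-1}\lambda(m)/\#\PP^1(\ZZ/m\ZZ)$, where $\lambda(m)=\prod_{p\mid m}\lambda(p)$.

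The functions $u\mapsto F([\Lambda',q_u])$ are uniformly equicontinuous on $\{u\in V_\infty:|\Delta(u)|\geq1/P\}$, as $\Lambda'$ ranges over all lattices. Indeed, this set is compact, $F$ is uniformly continuous for the invariant metric, and the distance between $[\Lambda',q_u]$ and $[\Lambda',q_{u'}]$ is at most the distance between $q_u$ and $q_{u'}$. So the weighted form of \eqref{eq:lip} gives
\[ S=\frac{H^{n+1}}{Q^{n+1}}\sum_{a,m}\lambda(m)\Bigl(\Avg_r\int_{\mc R_{a,m}}\xi(u,a)F([\Lambda_a(m,r),q_u])\,du+o(1)\Bigr). \]
Here we keep only $m\geq M/(\iota_a\sqrt P)$, since $\mc R_{a,m}$ is empty otherwise. These $m$ tend to infinity, and the sum of $\lambda(m)$ over them is $O_{P,z}(1/M)$.

For fixed $a$, the functions $\xi(\cdot,a)\mathbf 1_{\mc R_{a,m}}$ lie in a fixed compact subset of $L^1$. By Corollary \ref{cor:average}, the bracket is therefore $\int F\,d\mu\int_{\mc R_{a,m}}\xi(u,a)\,du+o(1)$, uniformly in $m$. We now apply Lemma \ref{lem:mean} with $b=\iota_a$, taking for $\rho$ the restriction of $\lambda$ to squarefree integers with all prime factors above $z$. For this function, $\kappa(\rho)=(1+O(1/z))\prod_{p\leq z}(1-1/p)$. We obtain
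\begin{align*}
\lim\frac S{\mc N}&=\int F\,d\mu\cdot\kappa(\rho)\sum_a\frac{\iota_a}{Q^{n+1}}\int_{|\Delta(u)|\geq1/P}\xi(u,a)\,d\nu_\infty\\
&=\int F\,d\mu\int_{\Omega_P}\xi\,d\nu+O(1/z).
\end{align*}
The last step uses that the good forms have $\nu_p$-measure $1+O(p^{-2})$. Here and below, the constant in $O(1/z)$ does not depend on $z$.

\emph{Tuples that are not exact.} Fix a prime $p$ with $z<p\leq Z$, and add the conditions $p\nmid m$ and $p^2\mid\Delta(f)$. The modulus is now $Qm^3p^2\leq QH^{5/8}$. By \eqref{eq:psquare} and the Chinese remainder theorem, the density is multiplied by $O(p^{-2})$. The computation above, with $\xi=F=1$, shows that there are $O(p^{-2}\mc N)$ such tuples once $M$ is large, uniformly in $p$. In total these primes contribute $O(\mc N/z)$.

By Theorem \ref{thm:BSW}, only $O(H^{n+1-\eta_n+\epsilon})$ forms have $p^2\mid\Delta(f)$ for a prime $p>Z$. Each of them occurs in $O(H^\epsilon)$ tuples, because $m\mid\Delta(f)$ and the nodes are unique. So these tuples contribute $o(\mc N)$. Letting $z\to\infty$ completes the proof.
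\end{proof}

\subsection{Application to $S_n$-fields}

By the quantitative Hilbert irreducibility theorem \cite{cohen}, the algebra $K_f$ is an $S_n$-field for all but $O(H^{n+1/2}\log H)$ of the forms with $\|f\|\leq H$. This number is $o(\mc N)$, so we may ignore the exceptions.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $F$ be as in Proposition \ref{prop:main}. For $K\in\mc F_\Sigma(X,H)$, let $s(K)\geq1$ be the number of forms in $\mc B$ that define $K$. By Proposition \ref{prop:shape},
\begin{equation}\label{eq:fields}
\sum_{K\in\mc F_\Sigma(X,H)}F(\sh^*(K))=\sum_{f\in\mc B,\ K_f\in\mc F_\Sigma}\frac{F([\Lambda_f,q_f])}{s(K_f)}.
\end{equation}
Proposition \ref{prop:upper}, together with the case $\xi=F=1$ of Proposition \ref{prop:main}, gives
\[ \limsup\#(\mc B\setminus\mc B_P)/\mc N\leq\nu(\Omega\setminus\Omega_P). \]
For $f\in\mc B_P$, Corollary \ref{cor:mult} gives $s(K_f)=s(\omega(f))$.

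The function $\xi=\mathbf 1_{\Omega^\Sigma}/s$ is elementary on $\Omega_P$. For the factor $1/s$ this follows from Lemma \ref{lem:finite}. For the other factor, the algebra $K_{f_p}$ is locally constant in $f_p$ by Krasner's lemma, and the condition $\Sigma_p$ is automatic on $\Omega_P$ for large $p$. By Proposition \ref{prop:main}, the sum \eqref{eq:fields} divided by $\mc N$ is therefore
\[ \int_{\Omega_P\cap\Omega^\Sigma}\frac{d\nu}s\int F\,d\mu+O_F\bigl(\nu(\Omega\setminus\Omega_P)\bigr)+o(1). \]
Letting $P\to\infty$, we see that it tends to $c_\Sigma\int F\,d\mu$. This holds for $F=1$ and for all $F\in C_c(\mc S_d)$. So the normalized counting measures converge weakly to $c_\Sigma\mu$, with no loss of mass, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $H=X^\theta$. Then $M=H^{n-1-1/(2\theta)}$, and the hypothesis on $\theta$ says exactly that this exponent lies in $(0,\eta_n)$. So (i) is a case of Theorem \ref{thmB}.

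For (ii), fix $0<a<b\leq1$ and consider the fields with $aX<|\Delta(K)|\leq bX$. For these fields the condition $\Ht(K)\leq|\Delta(K)|^\theta$ follows from $\Ht(K)\leq(aX)^\theta$ and implies $\Ht(K)\leq(bX)^\theta$. By Theorem \ref{thmB}, their contribution to the ratio in (ii) lies, in the limit, between $a^{2\theta}$ and $b^{2\theta}$ times $c_\Sigma\mu(\mc U)(\sqrt b-\sqrt a)$. By (i), the fields with $|\Delta(K)|\leq aX$ contribute $O(a^{1/2})$. Taking finer and finer partitions of $(0,1]$, we find that the limit is
\[ c_\Sigma\mu(\mc U)\int_0^1t^{2\theta}\,d\sqrt t=\frac{c_\Sigma\mu(\mc U)}{1+4\theta}.\qedhere \]
\end{proof}

\subsection{Bounded index}\label{sec:bounded}

\begin{proof}[Proof of Theorem \ref{thmC}]
We first show that $\#\mc F_\Sigma(X,H)\gg_{M_0}H^{n+1}$. Let $P$ be large. The set of $u\in V_\infty$ with algebra in $\Sigma_\infty$ and $1/P\leq|\Delta(u)|\leq M_0^{-2}$ then has positive volume. For each $p\leq P$, we can choose a congruence class in $V_p$ on which the algebra lies in $\Sigma_p$ and $v_p(\Delta)\leq P$. Indeed, outside a set of primes that does not depend on $P$, any form that is irreducible modulo $p$ will do.

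By \eqref{eq:lip}, there are $\gg_PH^{n+1}$ forms $f$ in these classes with $f/H$ in this set. By \eqref{eq:psquare}, \eqref{eq:lip} and Theorem \ref{thm:BSW}, all but a proportion $O(1/P)+o(1)$ of them have $p^2\nmid\Delta(f)$ for every $p>P$. The remaining forms have bounded index and satisfy $\omega(f)\in\Omega_P$ and $|\Delta(f)|\leq X$. Almost all of them define $S_n$-fields. By Corollary \ref{cor:mult} and Lemma \ref{lem:finite}, each field arises $O_P(1)$ times. This proves the lower bound.

Now let $T$ be large. By \eqref{eq:index} with $z=2$, the first part of Lemma \ref{lem:mean}, and Lemma \ref{lem:large}, the number of primitive forms with $\|f\|\leq H$ and $\iota(f)>T$ is $O(H^{n+1}/T)+o(H^{n+1})$. The volume of $\{u\in V_\infty:|\Delta(u)|<1/T\}$ also tends to zero as $T\to\infty$. So, for suitable $T$, all but a proportion $\epsilon$ of the fields in $\mc F_\Sigma(X,H)$ have $\sh^*(K)$ in the set
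\[ \{[\Lambda,q_u]:[W(\ZZ):\Lambda]\leq T,\ u\in V_\infty,\ |\Delta(u)|\geq1/T\}. \]
This is a finite union of smooth images of a compact subset of $\RR^{n+1}$. It has measure zero, because $n+1<\frac{n(n-1)}2-1$ for $n\geq5$.
\end{proof}

\begin{example}
For $n=7$, Theorem \ref{thmA} applies when $\frac1{12}<\theta<\frac{35}{418}$. For any such $\theta$, consider the totally real $S_7$-fields with squarefree discriminant that have a defining polynomial of height at most $|\Delta(K)|^\theta$. When they are ordered by discriminant, their shapes are equidistributed in the $20$-dimensional space $\mc S_6$.
\end{example}

\section{Conclusion}

Theorems \ref{thmB} and \ref{thmC} show that, within the range $M\leq H^\delta$, the shapes of $S_n$-fields equidistribute if and only if $M\to\infty$. The restriction on $M$ comes only from the counting of forms and fields, most severely from Theorem \ref{thm:BSW}. Corollary \ref{cor:average}, which produces the measure $\mu$, places no upper bound on the index.

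\begin{center}
\emph{\textbf{Question:} Does Theorem \ref{thmA} hold for all $\frac1{2n-2}<\theta<\frac14$?}
\end{center}

At $\theta=\frac14$ the main term $X^{1/2+2\theta}$ reaches the conjectured order of growth of the family of all $S_n$-fields. We expect the ordering by $h_\theta$ to merge there with the ordering by discriminant, and hence the statement of Theorem \ref{thmA} with the conjecture of \cite{BH}.

\begin{thebibliography}{99}

\bibitem{AGL} S. Arango-Pi\~neros, F. Gundlach, R. J. Lemke Oliver, K. J. McGown, W. Sawin, A. Serrano L\'opez, A. Shankar and I. Varma, \emph{Counting number fields of fixed degree by their smallest defining polynomial}, arXiv:2602.06943.

\bibitem{BH} M. Bhargava and P. Harron, \emph{The equidistribution of lattice shapes of rings of integers in cubic, quartic, and quintic number fields}, Compos. Math. \textbf{152} (2016).

\bibitem{BSW} M. Bhargava, A. Shankar and X. Wang, \emph{Squarefree values of polynomial discriminants II}, arXiv:2207.05592.

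\bibitem{BM} B. J. Birch and J. R. Merriman, \emph{Finiteness theorems for binary forms with given discriminant}, Proc. London Math. Soc. \textbf{24} (1972).

\bibitem{cohen} S. D. Cohen, \emph{The distribution of Galois groups and Hilbert's irreducibility theorem}, Proc. London Math. Soc. \textbf{43} (1981).

\bibitem{dani} S. G. Dani, \emph{On orbits of unipotent flows on homogeneous spaces, II}, Ergodic Theory Dynam. Systems \textbf{6} (1986).

\bibitem{davenport} H. Davenport, \emph{On a principle of Lipschitz}, J. London Math. Soc. \textbf{26} (1951); corrigendum, \textbf{39} (1964).

\bibitem{EO} A. Eskin and H. Oh, \emph{Ergodic theoretic proof of equidistribution of Hecke points}, Ergodic Theory Dynam. Systems \textbf{26} (2006).

\bibitem{HH} Piper H and R. Harron, \emph{The shapes of Galois quartic fields}, arXiv:1908.03969.

\bibitem{harron} R. Harron, \emph{The shapes of pure cubic fields}, arXiv:1509.01627.

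\bibitem{holmes} E. Holmes, \emph{On the shapes of pure prime degree number fields}, arXiv:2209.10638.

\bibitem{hough} R. Hough, \emph{The shape of cubic fields}, arXiv:1705.06393.

\bibitem{JKRR} A. Jakhar, R. Kalwaniya, A. Ray and B. Roy, \emph{On the distribution of shapes of sextic pure number fields}, arXiv:2601.09411.

\bibitem{katz} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Studies 116, Princeton University Press, 1988.

\bibitem{MS} S. Mozes and N. Shah, \emph{On the space of ergodic invariant measures of unipotent flows}, Ergodic Theory Dynam. Systems \textbf{15} (1995), 149--159.

\bibitem{ND} K.-H. Nguyen-Dang, \emph{Minkowski shapes of pure number fields}, arXiv:2606.07956.

\bibitem{patil} G. D. Patil, \emph{Weakly divisible rings}, preprint, 2024.

\bibitem{ray} A. Ray, \emph{Shapes of tame abelian number fields}, arXiv:2610.19311.

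\bibitem{ST} A. Shankar and J. Tsimerman, \emph{Heuristics for the asymptotics of the number of $S_n$-number fields}, arXiv:2006.09620.

\bibitem{terr} D. Terr, \emph{The distribution of shapes of cubic orders}, Ph.D. thesis, University of California, Berkeley, 1997.

\bibitem{vem} S. Vemulapalli, \emph{The distribution of lattices arising from orders in low degree number fields}, arXiv:2404.18985.

\bibitem{wood} M. M. Wood, \emph{Rings and ideals parameterized by binary $n$-ic forms}, J. London Math. Soc. \textbf{83} (2011).

\bibitem{yifrach} Y. Yifrach, \emph{The equidistribution of grids of rings of integers in number fields of degrees 3, 4 and 5}, arXiv:2201.10942.

\end{thebibliography}

\end{document}
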